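\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PA}{\mathcal{PA}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\mean}{\operatorname{mean}}

\title{Optimal Compression and Recovery of History\\ in Preferential Attachment Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An unlabeled preferential attachment graph hides the order in which its $n$ vertices arrived. We ask how few bits suffice to store it and how much of that order can be recovered. For $m\ge3$ edges per vertex, we construct a polynomial-time code whose expected length is within $o(1)$ bits of the best prefix code, and hence within $0.087$ bits of the structural entropy. The best previous guarantee was $O(n)$ bits. Encoder and decoder share a random seed, which can be fixed in advance; without a seed the loss is $O(\log n)$. For every $m\ge1$, we find the limit of the posterior laws of the arrival times. This gives the least possible mean square error and the optimal tradeoff between correctly and wrongly ordered pairs, and linear-time algorithms come arbitrarily close to both. The recovery results follow from a general theorem: in a sparse acyclic graph whose typical vertex has boundedly many descendants, the law of a typical vertex's position in a random linear extension is nearly determined by a bounded neighborhood.
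\end{abstract}

\section{Introduction}

Networks are often observed as a single snapshot, with vertex names that carry no information. Two problems then arise. In \emph{structural compression}, introduced for Erd\H{o}s--R\'enyi graphs by Choi and Szpankowski \cite{CS}, one must encode the isomorphism class of the graph with the least expected number of bits. In \emph{recovery of history}, one must estimate when each vertex arrived.

\L{}uczak, Magner and Szpankowski \cite{LMS} proved that preferential attachment graphs with $m\ge3$ are typically asymmetric, and that their structural entropy is $(m-1)n\log n+O(n\log\log n)$. They named optimal compression and the exact limits of inference as the problems toward which this work leads. We solve both.

We first describe what was known about compression. The same authors gave an efficient code that exceeds the entropy by $O(n\log\log n)$ bits \cite{LMS2}. Ismaili Alaoui, Namrata and Wild \cite{INW} reduced the excess to $O(n)$ while supporting queries; see also \cite{INNW}. The obstacle to going further is that the probability of a structure is a sum over its possible histories. These are the linear extensions of a partial order, and counting linear extensions is \#P-complete in general \cite{BW}. Theorem~\ref{th-code} shows that, nevertheless, a polynomial-time code can match Huffman's code up to $o(1)$ bits.

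For recovery, Magner, Grama, Sreedharan and Szpankowski \cite{MGSS} showed that the whole arrival order cannot be found. In \cite{TIMES,SMGS} they turned to estimators that output a partial order, bounded the best possible performance by a linear program, and analyzed a peeling algorithm. Young et al.\ \cite{Young} studied Bayesian reconstruction numerically. For trees, Crane and Xu \cite{CX} gave methods for posterior inference, and \cite{BGLS,BBJ} determine the order of magnitude of the optimal error. To our knowledge, for $m\ge2$ it was not known that the optimal error has a limit, or that local methods can approach it. Theorem~\ref{th-history} proves both and identifies the limit.

The tool behind it is Theorem~\ref{th-local}, which concerns random linear extensions of general sparse acyclic graphs. Its closest predecessor is the work of Gamarnik and Ramanan \cite{GR}, who proved decay of correlations for the continuous hardcore model on regular trees. At activity one, their model is the case of regular orders of height two. They allow arbitrary boundary values and analyze a differential equation. We treat typical boundary values, but need no regularity, tree structure or bound on the height. Our proof combines the FKG inequality, which Shepp \cite{Shepp} applied to linear extensions, with a conservation law and mass transport \cite{AL}.

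The code also builds on earlier ideas. Its first stage is bits-back coding \cite{FH,TBB} with Duda's asymmetric numeral systems \cite{Duda}. It removes one vertex at a time, as in the shuffle coding of Kunze et al.\ \cite{Kunze}. Shuffle coding recovers the bits of a uniformly random relabeling, whereas we must recover those of a linear extension whose law can only be approximated. The second stage uses hashing, in the tradition of \cite{GS,TVZ}. Removing the seed uses the randomly shifted rounding of Saks and Zhou \cite{SZ}.

Section~\ref{sec-main} states the results, and Section~\ref{sec-prelim} collects three estimates on the model. Sections~\ref{sec-code}--\ref{sec-history} prove the three theorems. The Appendix treats a second common version of the model.

\section{Main Results}\label{sec-main}

Fix an integer $m\ge1$ and a rational $\delta>-m$, and put $\beta=m+\delta$. Logarithms are binary, constants may depend on $m$ and $\delta$, and $n$ is large.

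The multigraph $G\sim\PA(m,\delta;n)$ starts from a root, vertex $1$, with $m$ loops that are counted once in its degree. Each vertex $t=2,\dots,n$ then makes $m$ successive choices of a neighbor in $\{1,\dots,t-1\}$. A vertex is chosen with probability proportional to its \emph{weight}, which is its current degree plus $\delta$. Equivalently, the weight is $\beta$ plus the number of times the vertex has been chosen. The main case of \cite{LMS} is $\delta=0$.

We update the weights after every choice, as is done in the entropy computation of \cite{LMS}. The Appendix shows that Theorems~\ref{th-code} and~\ref{th-history} also hold if the weights are frozen during each step.

If $v$ chose $u$, we call $u$ a \emph{parent} of $v$ and $v$ a \emph{child} of $u$. A \emph{leaf} has no children. Ignoring the loops, this makes $G$ a directed acyclic graph (DAG). A \emph{linear extension} of a DAG $D$ is an ordering of its vertices that puts parents before children, and $e(D)$ denotes their number. We write $S(G)$ for the isomorphism class, or \emph{structure}, of the undirected graph $G$, and $H(S(G))$ for its entropy. The following lemma is known \cite{LMS,SMGS}.

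\begin{lemma}\label{lem-uniform}
The undirected graph determines the orientation, which can be found in linear time. All labelings $g$ of a structure $S$ that are linear extensions have the same probability $P(g)$. Hence, given a randomly relabeled copy of $G$, the arrival order is a uniformly random linear extension, and
\begin{equation}\label{eq-PS}
P(S)=e(S)P(g)/|\Aut(S)|.
\end{equation}
\end{lemma}

\begin{proof}
The root is marked by its loops. Any other vertex is a leaf exactly when it has degree $m$, so repeatedly deleting such vertices reveals the orientation.

After $j$ choices of vertex $t$, the total weight is $Z_{t,j}=\beta(t-1)+m(t-2)+j$. Write $x^{(k)}=x(x+1)\cdots(x+k-1)$. If $v$ is chosen $i(v)$ times in all, and $t$ chooses $u$ exactly $k_{tu}$ times, then
\[
P(g)=\prod_v\beta^{(i(v))}\prod_{t=2}^n\frac{m!}{\prod_uk_{tu}!}\prod_{t=2}^n\prod_{j=0}^{m-1}\frac1{Z_{t,j}} .
\]
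This depends only on $S$. Each labeled graph arises from $|\Aut(S)|$ linear extensions.
\end{proof}

A \emph{structural code} consists of an encoder, which receives an arbitrarily labeled copy of $G$, and a decoder, which returns a graph isomorphic to $G$. The codewords must form a prefix-free set. Let $L(S)$ be the length of the longest codeword used for $S$. Let $L_n^*$ be the least value of $\E L(S(G))$ over all structural codes, efficient or not. It is attained by Huffman's code, and $L_n^*\ge H(S(G))$.

For compression we assume
\begin{equation}\label{eq-cond}
m\ge3\qquad\text{and}\qquad(m-1)(m+\delta-1)>1 .
\end{equation}
This holds for every $m\ge3$ when $\delta\ge0$. The second inequality is the asymmetry condition stated in \cite{LMS} for the affine model.

\begin{theorem}[Optimal structural compression]\label{th-code}
Assume \eqref{eq-cond}.
\begin{enumerate}
\item[(a)] There are a deterministic polynomial-time encoder and decoder, with access to a common seed of $n^{O(1)}$ bits, that form a structural code for every seed. For all but a fraction $O(n^{-3})$ of the seeds,
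\[
\E L(S(G))\le L_n^*+o(1)\le H(S(G))+0.087 ,
\]
and $L(S)\le\log(1/P(S))+4$ with probability $1-o(1)$.
\item[(b)] There are a randomized polynomial-time encoder and decoder, with independent coins and no seed, that err with probability at most $2^{-n}$ on every input and use $H(S(G))+O(\log n)$ bits in expectation.
\end{enumerate}
\end{theorem}

To discuss recovery, we pass to continuous time. The \emph{order polytope} of a finite DAG $D$ on a vertex set $V$ is
\[
O(D)=\{t\in[0,1]^V:\ t_u\le t_v\text{ whenever $u$ is a parent of $v$}\}.
\]
It is a union of $e(D)$ simplices of volume $1/|V|!$, one for each linear extension \cite{Stanley}. Let $\mu_D$ be the uniform measure on $O(D)$, and let $\nu_v$ be the law of $t_v$ under $\mu_D$.

Let $U_R(v)$ consist of the vertices within undirected distance $R$ of $v$, together with all their descendants. We identify a vertex set with the DAG it induces. Let $\nu_v^R$ be the law of $t_v$ under $\mu_{U_R(v)}$. We compare laws on $[0,1]$ by the Wasserstein distance $d$. For two stochastically ordered laws, $d$ is the difference of their means.

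Random DAGs $D_n$ \emph{converge locally} to a random rooted, connected, locally finite DAG $(D,o)$ if, for every radius, the oriented neighborhood of a uniform vertex of $D_n$ converges in law to that of $o$. They converge locally \emph{in probability} if the fraction of vertices with each given neighborhood converges in probability to the corresponding probability for $(D,o)$.

\begin{theorem}[Locality of random linear extensions]\label{th-local}
\leavevmode
\begin{enumerate}
\item[(a)] In any DAG with $n$ vertices, $\nu_v^R$ increases stochastically with $R$ and is dominated by $\nu_v$. Moreover,
\begin{equation}\label{eq-cert}
\frac1n\sum_vd(\nu_v,\nu_v^R)=\frac12-\frac1n\sum_v\mean(\nu_v^R).
\end{equation}
\item[(b)] Let random DAGs $D_n$ with $n$ vertices converge locally to $(D,o)$. Suppose that almost surely every vertex of $D$ has finitely many descendants. Then
\[
\lim_{R\to\infty}\lim_{n\to\infty}\E\,\frac1n\sum_vd(\nu_v,\nu_v^R)=0 .
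\]
\end{enumerate}
\end{theorem}

\begin{remark}
The right side of \eqref{eq-cert} involves only local quantities, so the local approximation reports its own error. Some hypothesis is needed in (b): on a directed path, almost all vertices look alike locally but have different positions.
\end{remark}

The graphs $\PA(m,\delta;n)$ converge locally in probability to the \emph{P\'olya point tree} \cite{BBCS,GHHR}. We use the result of \cite{GHHR} for their models (D) and (E), with initial degrees $2m$ and $m$. It includes birth times as marks, and therefore includes the orientation.

The tree is generated as follows, with $\chi=\beta/(m+\beta)$. The distinguished node $o$ has a uniform birth time in $[0,1]$. A node born at time $x$ receives new parents until it has $m$, born at independent times $xW^{1/\chi}$ with $W$ uniform in $[0,1]$. It receives new children at the points of a Poisson process on $[x,1]$ with intensity $(1-\chi)Yx^{\chi-1}y^{-\chi}\,dy$. Here $Y$ has the Gamma$(\beta+1)$ law if the node was reached from one of its children, and the Gamma$(\beta)$ law otherwise.

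We erase the birth times and keep the orientation. The sets $U_R(o)$ are finite by Lemma~\ref{lem-desc} below, so we can define a random probability measure by the monotone limit
\[
\nu=\lim_{R\to\infty}\nu_o^R .
\]
Each $\nu_o^R$ has an explicit polynomial density, found by integrating toward $o$. Let $f_w$ be the product of the functions that node $w$ of $U_R(o)$ receives. The node sends $s\mapsto\int_0^sf_w$ to its neighbor nearer to $o$ if it is a parent of that neighbor, and $s\mapsto\int_s^1f_w$ if it is a child. The density is proportional to $f_o$.

An estimator sees a randomly relabeled copy of $G$. Let $\mathrm{pos}(v)\in\{1,\dots,n\}$ be the true arrival time of $v$. Let $\mathrm{MSE}_n$ be the least value of $\E\frac1n\sum_v(\hat x_v-\mathrm{pos}(v)/n)^2$ over all estimators $\hat x$. For $\kappa\ge0$, let $\Gamma_n(\kappa)$ be the largest expected value of the score
\[
\binom n2^{-1}\Big(\#\{\text{correctly ordered pairs}\}-\kappa\,\#\{\text{wrongly ordered pairs}\}\Big)
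\]
over all estimators that output a partial order. Finally, put $\psi(p)=p-\kappa(1-p)$, and let $\pi(\lambda,\lambda')=P(X<X')$ for independent $X\sim\lambda$ and $X'\sim\lambda'$.

\begin{theorem}[Limits of the recovery of history]\label{th-history}
Let $m\ge1$ and $\delta>-m$.
\begin{enumerate}
\item[(a)] The empirical distribution of the $n$ posterior laws of $\mathrm{pos}(v)/n$ converges weakly, in probability, to the law of $\nu$.
\item[(b)] $\mathrm{MSE}_n\to\E\operatorname{Var}(\nu)$.
\item[(c)] With $\nu'$ an independent copy of $\nu$,
\begin{equation}\label{eq-gamma}
\Gamma_n(\kappa)\to\Gamma(\kappa):=\sup_{Q,q}\ 2\,\E\sum_{i\prec j}q_i(\nu)\,q_j(\nu')\,\psi(\pi(\nu,\nu')).
\end{equation}
The supremum is over finite partial orders $(Q,\prec)$ and measurable maps $q$ from laws on $[0,1]$ to probability vectors on $Q$.
\item[(d)] For every $\varepsilon>0$, the limits in (b) and (c) are attained within $\varepsilon$, for large $n$, by algorithms that run in time $O(n)$. For (c), the algorithm labels each vertex by an element of a fixed finite partial order.
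\end{enumerate}
\end{theorem}

\begin{remark}
The least possible normalized Kendall distance to the true order tends to $1-\Gamma(0)$. The achievable pairs of expected correct and wrong fractions form a convex set. Varying $\kappa$ therefore traces the whole limiting tradeoff between expected recall and expected density, the quantities studied in \cite{TIMES,SMGS}.
\end{remark}

\section{Results on Weights, Twins and Descendants}\label{sec-prelim}

Let $w_s(r)$ be the weight of vertex $r$ after step $s$, and put $\alpha=\max\{1/2,\,m/(m+\beta)\}$. Condition \eqref{eq-cond} says that $m(1-\alpha)>1$. When it holds, we fix a rational $\eta>0$ with $m(1-\alpha-3\eta)>1$.

\begin{lemma}\label{lem-weights}
Let $\mathcal E_t$ be the event that $w_s(r)\le t^\eta(s/r)^\alpha$ for all $r\le s\le t$. Then $P(\mathcal E_t)=1-O(t^{-A})$ for every $A$.
\end{lemma}

\begin{proof}
A choice made at total weight $Z$ multiplies the expectation of the rising factorial $w^{(k)}$ of any weight $w$ by $1+k/Z$. We have $\sum_j1/Z_{u,j}\le\alpha/u+O(u^{-2})$, so $\E w_s(r)^k\le C_k(s/r)^{k\alpha}$. Apply Markov's inequality with $k$ large, and sum over $r$ and $s$.
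\end{proof}

Two vertices other than the root are \emph{twins} if they have the same multiset of parents. Let $\omega=\omega(S)$ be the product of $k!$ over the sizes $k$ of the twin classes.

\begin{lemma}\label{lem-twins}
Under \eqref{eq-cond}, $\E\log\omega=O(1)$ and $\E[\log\omega;\ \omega>n]\to0$.
\end{lemma}

\begin{proof}
Let $s<t$. While the current weights obey the bounds of $\mathcal E_t$, a choice of vertex $u\in\{s,t\}$ lands on $r$ with conditional probability at most $Ct^\eta u^{\alpha-1}r^{-\alpha}$. Sum over the $m$ choices of $s$ and the at most $m!$ orders in which $t$ can repeat them. Since $2\alpha\ge1$,
\[
P(s,t\text{ are twins},\ \mathcal E_t)\le m!\Big(C^2t^{2\eta}(st)^{\alpha-1}\sum_{r\le t}r^{-2\alpha}\Big)^m=O\big(t^{3m\eta}(st)^{-m(1-\alpha)}\big).
\]
This is summable over $s<t$, and so is $1-P(\mathcal E_t)$. Hence the number $\Theta$ of twin pairs in the infinite process has finite mean. Since $k!\le2^{k(k-1)/2}$, we have $\log\omega\le\Theta$, and both claims follow.
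\end{proof}

\begin{lemma}\label{lem-desc}
For all $m\ge1$ and $\delta>-m$, almost surely every node of the P\'olya point tree has finitely many descendants.
\end{lemma}

\begin{proof}
Let $Y_t\ge\beta$ be the total weight of a vertex $v$ and its descendants after step $t$. Given the past, the expected number of choices of $t+1$ that land in this set is at most $m(Y_t+m)/(\beta t)=O(Y_t/t)$. Each such choice raises $Y_t$ by at most $1+\beta$. Hence $\E Y_n=O((n/v)^C)$ for a constant $C$.

It follows that the number of descendants of a uniform vertex is tight, so $o$ has finitely many descendants in the limit. In a local limit, a property that almost surely holds at $o$ almost surely holds at every vertex \cite{AL}.
\end{proof}

\section{Proof of Theorem~\ref{th-code}}\label{sec-code}

The first stage of the code maps a structure to an integer that is too long by $O(\log n)$ bits. The second stage removes the excess. We use the following result of \cite{DFK,KK}; see also \cite{BW}.

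\begin{fact}\label{fact-count}
For a DAG $D$ with at most $n$ vertices, a randomized algorithm computes $e(D)$ within a factor $1\pm\varepsilon$, with failure probability at most $\zeta$, in time polynomial in $n$, $1/\varepsilon$ and $\log(1/\zeta)$. In such time one can also sample a linear extension within total variation distance $\zeta$ of uniform.
\end{fact}

\paragraph{Ordered structures.}
An \emph{ordered structure} $X$ is a structure with a linear order on each twin class, taken up to isomorphism. It has a canonical numbering, computable in polynomial time. Sort the vertices first by the length of the longest chain of ancestors, then by the sorted list of their parents' numbers, and then by position in the twin class. In particular, $X$ has no nontrivial automorphism. Every list below is ordered by this numbering.

Insert each new vertex of $G$ at a uniformly random position in its twin class. A \emph{move} $a$ from $X$ specifies a multiset of parents and such a position. There are at most $n^{m+1}$ moves, and the probability $K(X,a)\ge n^{-m-2}$ of each is an easily computed rational number.

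Let $p(X)$ be the probability that the process has ordered structure $X$ when it reaches the size of $X$. By Lemma~\ref{lem-uniform}, $p(X)=e(X)P(g)/\omega$. The group $\Aut(S)$ acts freely on the $\omega$ orderings of the twin classes of $S$, and its orbits are the ordered structures over $S$. For any of these, \eqref{eq-PS} gives
\begin{equation}\label{eq-sandwich}
p(X)\le P(S)\le\omega\,p(X).
\end{equation}

For a leaf $v$ of $X$, put $B(X,v)=e(X-v)/e(X)$. These numbers sum to $1$. Each is at least $1/n$, because a linear extension of $X-v$ offers at most $n$ places for $v$. If $a$ is the move that adds $v$ to $X-v$, then labeling $v$ last shows that
\begin{equation}\label{eq-reverse}
p(X)\,B(X,v)=p(X-v)\,K(X-v,a).
\end{equation}

Call a structure on $n$ vertices \emph{typical} if all its weights are at most $n^{\alpha+\eta}$. By Lemma~\ref{lem-weights}, $S(G)$ is typical with probability $1-O(n^{-3})$.

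\begin{lemma}\label{lem-monotone}
Let $X_n$ be typical, and obtain $X_{n-1},\dots,X_1$ by deleting leaves in any order. Then $p(X_n)\le2^{-n/2}$, and $p(X_t)\ge p(X_n)$ for all $t$.
\end{lemma}

\begin{proof}
Let $t_0=\lceil n^{1-\eta}\rceil$. For $t>t_0$, the move from $X_{t-1}$ to $X_t$ has probability $O((n^{\alpha+\eta}/t)^m)\le1/(2n)$. By \eqref{eq-reverse}, $p(X_{t-1})\ge2p(X_t)$. This proves the first claim, and the second for $t\ge t_0$. For $t<t_0$ we have $p(X_t)\ge n^{-(m+2)t_0}\ge2^{-n/2}$.
\end{proof}

\paragraph{First stage.}
Given positive integer \emph{counts} $c_1,\dots,c_k$ with sum $C$, define
\[
\Phi(i,z)=C\lfloor z/c_i\rfloor+c_1+\dots+c_{i-1}+(z\bmod c_i).
\]
This is a bijection from $\{1,\dots,k\}\times\mathbb Z_{\ge0}$ to $\mathbb Z_{\ge0}$. If $\Phi(i,z)=z'$, then
\begin{equation}\label{eq-ans}
z'\le Cz/c_i+C\qquad\text{and}\qquad z\le c_iz'/C+c_i .
\end{equation}

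Let $M=n^{m+3}$. Give each move $a$ from $X$ the count $\lceil MK(X,a)\rceil$. Give each leaf $v$ of $X$ a count $c(X,v)\in\{1,\dots,2M\}$, to be specified later. We call the leaf counts \emph{accurate} if $c(X,v)=(1\pm1/n)MB(X,v)$ for all $X$ and $v$.

The encoder starts from $X_n$ and $z_n=0$. For $t=n,\dots,2$ it does the following.
\begin{enumerate}
\item It computes $(v,z)=\Phi^{-1}(z_t)$ using the leaf counts of $X_t$, and puts $X_{t-1}=X_t-v$.
\item It puts $z_{t-1}=\Phi(a,z)$ using the move counts of $X_{t-1}$, where $a$ is the move that restores $v$.
\end{enumerate}
Each round is invertible. From $(X_{t-1},z_{t-1})$ one finds $(a,z)$, then $X_t$ and $v$, and then $z_t$. Thus $X_n\mapsto(X_t,z_t)$ is injective for each $t$, and $z_1$ determines $X_n$. All the integers have $O(n\log n)$ bits. Given the leaf counts, both directions take polynomial time.

\begin{lemma}\label{lem-stage}
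If the leaf counts are accurate and $X_n$ is typical, then with $b=2m+8$,
\[
z_t+1\le n^b\,p(X_t)/p(X_n)\qquad\text{for all }t .
\]
In particular, $z_1+1\le n^b\omega(S)/P(S)$.
\end{lemma}

\begin{proof}
The count of $v$ is at most a fraction $(1+3/n)B(X_t,v)$ of the total leaf count. The count of $a$ is at least a fraction $K(X_{t-1},a)/(1+n^{-2})$ of the total move count. So \eqref{eq-ans} and \eqref{eq-reverse} give
\[
\frac{z_{t-1}}{p(X_{t-1})}\le\Big(1+\frac5n\Big)\frac{z_t}{p(X_t)}+\frac{6M^2}{p(X_{t-1})}.
\]
Iterating from $z_n=0$ and using Lemma~\ref{lem-monotone}, we get $z_t/p(X_t)\le6e^5M^2n/p(X_n)$. Since $p(X_t)\ge p(X_n)$, the first claim follows. The second follows from $p(X_1)=1$ and \eqref{eq-sandwich}.
\end{proof}

For part (a), the first part of the seed supplies the coins for Fact~\ref{fact-count}, with $\varepsilon=n^{-2}$ and $\zeta=2^{-n^2}$. The same coins are used in every call, and inputs are canonically numbered. The estimates are therefore fixed functions of the ordered structure, known to both parties.

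There are $n^{O(n)}$ ordered structures, so with probability at least $1-2^{-n}$ all the estimates are correct. We let $c(X,v)$ be the element of $\{1,\dots,2M\}$ nearest to the estimate of $MB(X,v)$. When the estimates are correct, these counts are accurate.

\paragraph{Second stage.}
Call $S$ \emph{regular} if it is typical and $\omega(S)\le n$. By Lemmas~\ref{lem-weights} and~\ref{lem-twins}, this has probability $1-o(1)$.

For regular $S$ we can list all orderings of the twin classes. This yields $|\Aut(S)|$ and a canonical ordered structure, namely the lexicographically least one. Let $z(S)$ be its integer $z_1$. Put $I(S)=\log(1/P(S))$. Using \eqref{eq-PS}, we also compute a multiple $y(S)$ of $1/n$ that approximates $I(S)$.

When the estimates are correct, $|y(S)-I(S)|\le2/n$. Also $y(S)\in[n/3,n^2]$, by \eqref{eq-sandwich} and Lemma~\ref{lem-monotone}. There are at most $n^3$ multiples $y$ of $1/n$ in this range. For each of them put
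\[
r=\lceil(b+2)\log n\rceil,\qquad s=2r+20\lceil\log n\rceil,\qquad k=k(y)=\lfloor y\rfloor+r ,
\]
and let $A_y\subseteq\{0,1\}^k$ be the set of integers $z(S)<2^k$ with $S$ regular and $y(S)=y$. When the estimates are correct, Lemma~\ref{lem-stage} shows that $z(S)\in A_{y(S)}$ for every regular $S$. Membership in $A_y$ can be tested in polynomial time, by decoding and encoding again.

The rest of the seed supplies two independent objects for each $y$.
\begin{itemize}
\item A uniformly random affine bijection $h_y$ of the field with $2^k$ elements, which can be constructed in polynomial time \cite{Shoup}. The first $k-s$ bits of $h_y(z)$ name the \emph{bucket} of $z$. A bucket has $2^s=n^{O(1)}$ elements, and they can be listed.
\item A sample of $2^s$ independent uniform elements of $\{0,1\}^k$. Let $N_y$ be the number of them that lie in $A_y$.
\end{itemize}
We give every bucket $N_y$ \emph{cells}. The $i$th smallest member of $A_y$ in a bucket is \emph{placed} in cell $i$ if $i\le N_y$, and otherwise it \emph{overflows}. The cells with given $y$ and $i$ form a \emph{column}. There are polynomially many columns.

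Fix coins that give correct estimates. The number $Y$ of members of $A_y$ in a given bucket has the same mean as $N_y$. Both have variance at most $2^s$, since $h_y^{-1}$ sends two distinct points to a uniform pair of distinct points. Hence $\E|Y-N_y|\le2^{1+s/2}$.

Give each cell and each member of $A_y$ the \emph{mass} $2^{-y}\le2^{r-k}$. The expected total mass of the empty cells and the overflowing members is at most
\[
\sum_y2^{k-s}\,2^{1+s/2}\,2^{r-k}\le2n^{-7}.
\]
Call the seed \emph{good} if the estimates are correct and this total is at most $n^{-3}$. All but a fraction $O(n^{-3})$ of the seeds are good. For a good seed, the total mass $W$ of all cells is $1+o(1)$.

If $W\notin[1/2,2]$, we discard all cells. We do the same in the exponentially unlikely event that the seed gives some $h_y$ the slope zero, and we count such seeds as bad.

Otherwise we assign an integer length $\ell$ to each column, starting from $\ell=\lfloor y\rfloor-1$. The Kraft sum $\mathcal K=\sum_{\rm cells}2^{-\ell}$ is then at least $2W\ge1$. While $\mathcal K>1-1/n$, we add $1$ to the length of a column for which $\ell-y$ is smallest.

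Throughout, the values $\ell-y$ lie in an interval of length $1$. They stay below $3$, because $\mathcal K\le W/4\le1/2$ once all of them are at least $2$. A column has mass at most $2^{r-s}\le n^{-20}$, so each increment changes $\mathcal K$ by at most $1/n$. At the end, for some $\theta\in[-2,3]$,
\begin{equation}\label{eq-window}
1-2/n\le\mathcal K\le1-1/n,\qquad\text{and}\qquad\theta-1\le\ell-y\le\theta\ \text{ for every column.}
\end{equation}

By Kraft's inequality, there is a prefix-free family with a header of length $\ell-(k-s)>0$ for each column and an escape word of length $\lceil\log n\rceil$. Both parties can construct it. A placed structure is encoded by its column's header followed by the $k-s$ bits of its bucket, which takes $\ell$ bits. The decoder lists the bucket and decodes the $i$th member of $A_y$ in it.

Any other structure is encoded by the escape word, a flag bit, and one of two things. If it is typical and $\omega>n$, we send a self-delimiting form of $z_1$ for an arbitrary ordering of its twins. Otherwise we send a plain list of its edges, in $O(n\log n)$ bits. This is a structural code for every seed.

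\paragraph{Optimality.}
Fix a good seed. Placed structures have total probability $1-o(1)$ and satisfy $L\le I+4$. By Lemmas~\ref{lem-stage} and~\ref{lem-twins},
\begin{equation}\label{eq-unplaced}
\sum_{S\text{ not placed}}P(S)\,(L(S)-I(S))\le\E\big[\log\omega+O(\log n);\ \omega>n\big]+O(n^{-2}\log n)=o(1).
\end{equation}

Let $F(u)=u+2^{\theta-u}$ and $\varphi(y)=\min_{\ell\in\mathbb Z}F(\ell-y)$. The function $F$ is convex and $F(\theta-1)=F(\theta)$. Hence the minimum is attained at any $\ell$ with $\ell-y\in[\theta-1,\theta]$, and $\varphi$ is bounded and Lipschitz, uniformly in $n$.

Let $L^*(S)$ be the lengths in Huffman's code. Kraft's inequality gives
\begin{equation}\label{eq-dual}
\E\varphi(I)\le\E F(L^*-I)=L_n^*-H(S(G))+2^\theta\sum_S2^{-L^*(S)}\le L_n^*-H(S(G))+2^\theta .
\end{equation}
For our code, \eqref{eq-window} gives $F(L-I)\le\varphi(I)+O(1/n)$ on placed structures. It also gives $\sum_{\rm placed}2^{-L(S)}\ge1-O(1/n)$, since the empty cells have mass at most $n^{-3}$. Therefore
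\[
\sum_{S\text{ placed}}P(S)\,(L(S)-I(S))\le\E\varphi(I)-2^\theta+o(1).
\]
Together with \eqref{eq-unplaced} and \eqref{eq-dual}, this proves $\E L\le L_n^*+o(1)$.

Finally, Gallager \cite{Gallager} proved that Huffman's code exceeds the entropy by at most $\max_SP(S)+0.0861$. Here the maximum is $o(1)$, because each regular structure has probability at most $n2^{-n/2}$ and the others have total probability $o(1)$. This proves (a).

\paragraph{Removing the seed.}
For (b) we use only the first stage. The encoder orders the twins uniformly at random, so that $X_n$ has law $p$. It draws $j$ uniformly from $\{0,\dots,J-1\}$, where $J$ is the least power of two above $n^{b+7}$. Consider the accurate counts
\[
c(X,v)=\lceil MB(X,v)+j/J\rceil .
\]
Call $X$ \emph{unsafe} for $j$ if, for some leaf $v$, the number $MB(X,v)+j/J$ is within $1/J$ of an integer. Each $X$ is unsafe for at most $3n$ values of $j$.

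The structures visited by the encoder depend on $j$, so we need a bound on the chance of visiting a given one. Fix $j$ and an ordered structure $X$ with $t$ vertices. Distinct inputs $X_n$ that lead to $X_t=X$ have distinct values $z_t\le n^{O(n)}$. By Lemma~\ref{lem-stage},
\[
P(X_n\text{ is typical},\ X_t=X)\le n^bp(X)\sum_{z\le n^{O(n)}}\frac1{z+1}\le n^{b+2}p(X).
\]
Sum over $t$ and over unsafe $X$, and average over $j$. A typical input meets an unsafe structure with probability at most $3n^{b+4}/J=O(n^{-3})$.

Each party uses its own coins to estimate the numbers $MB(X,v)+j/J$ it needs, with error less than $1/(4J)$. Fact~\ref{fact-count} allows this with total failure probability at most $2^{-n}$. The encoder sends a plain edge list if the input is not typical, or if one of its estimates is within $1/(2J)$ of an integer. By the above, this has probability $O(n^{-3})$.

Otherwise the encoder sends $j$ and $z_1$. In that case every true value is more than $1/(4J)$ from an integer, so both parties obtain the same counts. By Lemmas~\ref{lem-stage} and~\ref{lem-twins}, the expected length is at most $H(S(G))+\E\log\omega+O(\log n)=H(S(G))+O(\log n)$. \qed

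\section{Proof of Theorem~\ref{th-local}}\label{sec-local}

An \emph{up-set} is a set of vertices that contains the children of all its members. Each $U_R(v)$ is an up-set. For a finite up-set $U$, we extend $\mu_U$ by putting $t_v=0$ outside $U$. For a configuration $t$, write
\[
a_v=\max\{0,\ t_u:u\text{ a parent of }v\},\qquad b_v=\min\{1,\ t_w:w\text{ a child of }v\}.
\]

\begin{lemma}\label{lem-fkg}
If $U\subseteq U'$ are finite up-sets, then $\mu_{U'}$ stochastically dominates $\mu_U$.
\end{lemma}

\begin{proof}
Under $\mu_{U'}$, condition on the coordinates outside $U$. No vertex of $U$ has a child outside $U$. The conditional law of $t_U$ is therefore $\mu_U$ conditioned on the event
\begin{equation}\label{eq-boundary}
t_v\ge t_u\quad\text{for all }v\in U\text{ and all parents }u\notin U\text{ of }v .
\end{equation}
This event is increasing in $t_U$. The polytope $O(U)$ is closed under coordinatewise maximum and minimum, so $\mu_U$ satisfies the FKG inequality \cite{KR}. Conditioning on an increasing event thus makes it stochastically larger.
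\end{proof}

Under $\mu_D$, the sorted coordinates are distributed as the order statistics of $n$ independent uniform variables, since this is so on each simplex. Hence $\sum_v\mean(\nu_v)=n/2$. With Lemma~\ref{lem-fkg}, this proves (a).

We turn to (b). When $U_R(o)$ is finite, it is determined by a finite neighborhood of $o$. So the expectation of \eqref{eq-cert} converges to $\frac12-\E\mean(\nu_o^R)$, and we must show that
\begin{equation}\label{eq-goal}
\lim_{R\to\infty}\E\mean(\nu_o^R)\ge\tfrac12 .
\end{equation}
By Lemma~\ref{lem-fkg}, the measures $\mu_{U_R(o)}$ on the limit graph $D$ increase to a weak limit $\mu_\infty$. The limit does not depend on $o$, because $U_R(v)\subseteq U_{R+k}(w)$ when $v$ and $w$ are at distance $k$. We write $\E_\infty$ for expectation under $\mu_\infty$, with $D$ fixed.

The plan is to bound the density of $\mu_\infty$ at time $1$ from above, and then to convert this bound into \eqref{eq-goal} by a conservation law. Put
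\[
\gamma(v)=\mathbf 1\{v\text{ is a leaf}\}\ \E_\infty\frac1{1-a_v}.
\]

\begin{lemma}\label{lem-top}
$\E\gamma(o)\le1$.
\end{lemma}

\begin{proof}
Let $v$ be a leaf of a DAG $D'$ with $n$ vertices. Integrating out $t_v$ gives
\[
\int\frac{d\mu_{D'}}{1-a_v}=\frac{\operatorname{vol}O(D'-v)}{\operatorname{vol}O(D')}=\frac{n\,e(D'-v)}{e(D')},
\]
and these numbers sum to $n$ over the leaves.

Define $\gamma_R(v)$ like $\gamma(v)$, with $\mu_{U_R(v)}$ in place of $\mu_\infty$. The function $1/(1-a_v)$ is increasing. By Lemma~\ref{lem-fkg}, $\gamma_R(v)$ increases with $R$, and its average over the vertices of $D_n$ is at most $1$. Local convergence and Fatou's lemma give $\E\gamma_R(o)\le1$ in $D$. Weak convergence gives $\gamma(o)\le\sup_R\gamma_R(o)$, and monotone convergence finishes the proof.
\end{proof}

Almost surely, then, $\gamma(v)<\infty$ for every $v$. We fix such a graph $D$.

\begin{lemma}\label{lem-gibbs}
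Under $\mu_\infty$, given the coordinates outside a finite set, the coordinates inside are uniform on the set allowed by the order constraints. That set almost surely has positive volume.
\end{lemma}

\begin{proof}
Every finite set lies in a finite up-set, so it suffices to consider a finite up-set $U$. A vertex $u$ that is not a leaf has a leaf $v$ among its descendants, and $t_u\le a_v$. Since $\gamma(v)<\infty$, we have $t_u<1$ almost surely.

When all the boundary values $t_u$ in \eqref{eq-boundary} are below $1$, the part of $O(U)$ satisfying \eqref{eq-boundary} has positive volume, and the uniform law on it depends continuously on these values. For large $R$, the measure $\mu_{U_R(o)}$ is invariant under resampling $t_U$ from this law. The resampling is continuous at $\mu_\infty$-almost every configuration, so the invariance passes to the weak limit.
\end{proof}

In particular, the coordinates are almost surely distinct and lie in $(0,1)$. Let $\xi(x)=x-x^2/2$. For a parent $u$ of $v$, we claim that
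\begin{equation}\label{eq-flow}
f(u,v):=\E_\infty\frac{\xi(t_v)\,\mathbf 1\{b_u=t_v\}}{b_u-a_u}=\E_\infty\frac{\xi(t_u)\,\mathbf 1\{a_v=t_u\}}{b_v-a_v}.
\end{equation}
To see this, condition on all other coordinates. The pair $(t_u,t_v)$ is uniform on a set $\Delta=\{(x,y)\in I\times J:x\le y\}$, where $I$ and $J$ are intervals. The event $b_u=t_v$ means $y\le\sup I$, and then $x$ ranges over an interval of length $b_u-a_u$. So the first conditional expectation is $|\Delta|^{-1}\int_{I\cap J}\xi$. By symmetry, so is the second.

Next, given all other coordinates, $t_v$ is uniform on $[a_v,b_v]$. Hence the conditional expectation of $\xi'(t_v)=1-t_v$ is $(\xi(b_v)-\xi(a_v))/(b_v-a_v)$. Split the two terms according to which neighbor attains $a_v$ or $b_v$, and use $\xi(0)=0$, $\xi(1)=1/2$ and \eqref{eq-flow}. With $s(v)=\E_\infty(1-t_v)>0$, we obtain the conservation law
\begin{equation}\label{eq-balance}
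s(v)+\sum_{u\text{ parent of }v}f(u,v)=\sum_{w\text{ child of }v}f(v,w)+\frac{\gamma(v)}2 .
\end{equation}
Each neighbor is counted once here, and all terms are nonnegative. Let $F(v)$ denote the common value of the two sides. It is finite at leaves. Since $f(v,w)\le F(w)$, it is finite everywhere, by induction on the number of descendants.

We read \eqref{eq-balance} as a flow with source $s$ and sink $\gamma/2$. A particle at $v$ moves to the child $w$ with probability $f(v,w)/F(v)$, and stops with probability $\gamma(v)/(2F(v))$. It must stop, because its starting point has finitely many descendants. Let $\tau(u,v)$ be $s(u)$ times the probability that a particle started at $u$ stops at $v$. Then $\sum_v\tau(u,v)=s(u)$.

Start mass $s(u)$ at every vertex $u$, and let $F_k(v)$ be the total mass that visits $v$ within $k$ steps. Then $F_0=s$ and
\[
F_{k+1}(v)=s(v)+\sum_{u\text{ parent of }v}F_k(u)\frac{f(u,v)}{F(u)} .
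\]
By induction and \eqref{eq-balance}, $F_k\le F$ for all $k$. Hence $\sum_u\tau(u,v)\le\gamma(v)/2$.

Local limits satisfy the mass transport principle \cite{AL}: $\E\sum_v\tau(o,v)=\E\sum_u\tau(u,o)$ for every nonnegative, measurable, isomorphism-invariant function $\tau$ of a graph and two of its vertices. Our $\tau$ is such a function, since $\mu_\infty$ does not depend on $o$. By Lemma~\ref{lem-top},
\[
\E\,\E_\infty(1-t_o)=\E s(o)\le\tfrac12\,\E\gamma(o)\le\tfrac12 .
\]
This is \eqref{eq-goal}. \qed

\section{Proof of Theorem~\ref{th-history}}\label{sec-history}

Draw $n$ independent uniform variables in $[0,1]$, and let $T_v$ be the one of rank $\mathrm{pos}(v)$. Then $\E|T_v-\mathrm{pos}(v)/n|=O(n^{-1/2})$, uniformly in $v$, so we may estimate $T_v$ instead of $\mathrm{pos}(v)/n$. By Lemma~\ref{lem-uniform}, given the observed DAG $D_n$, the vector $T$ has law $\mu_{D_n}$. The posterior law of $T_v$ is therefore $\nu_v$.

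By Lemma~\ref{lem-desc}, Theorem~\ref{th-local} applies. For fixed $R$, local convergence in probability shows that the empirical distribution of the $\nu_v^R$ tends to the law of $\nu_o^R$. Letting $R\to\infty$, we see that the empirical distribution $\Lambda_n$ of the $\nu_v$ tends in probability to the law $\Lambda$ of $\nu$. This proves (a). The posterior mean minimizes the square error, and the variance is a bounded continuous function of a law on $[0,1]$. So (b) follows.

For the algorithms, orient the graph by Lemma~\ref{lem-uniform}. Put $\hat\nu_v=\nu_v^R$ if $|U_R(v)|\le N$, and let $\hat\nu_v$ be an arbitrary fixed law otherwise. For constants $R$ and $N$ this takes constant time per vertex. Choosing first $R$ and then $N$ large makes
\begin{equation}\label{eq-hat}
\limsup_n\ \E\,\frac1n\sum_vd(\hat\nu_v,\nu_v)
\end{equation}
as small as we wish. The estimator $\hat x_v=\mean(\hat\nu_v)$ proves the part of (d) that concerns (b).

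For (c) we must understand pairs. Let $p_{uv}$ be the posterior probability that $T_u<T_v$. The posterior expected score of a partial order $\prec$ is $\binom n2^{-1}\sum_{u\prec v}\psi(p_{uv})$.

For $h>0$, let $\phi_h(x)=\min\{1,\max\{0,x/h\}\}$, and put $\pi_h(\lambda,\lambda')=\E\phi_h(X'-X)$ for independent $X\sim\lambda$ and $X'\sim\lambda'$. This is $(1/h)$-Lipschitz in each argument. The average of the $\nu_v$ is Lebesgue measure, so by (a) the same holds for $\E\nu$. Consequently
\begin{equation}\label{eq-smooth}
\E|\pi(\nu,\nu')-\pi_h(\nu,\nu')|\le h .
\end{equation}

\begin{lemma}\label{lem-pairs}
For every $h>0$, $\ \limsup_n\E\,n^{-2}\sum_{u\ne v}|p_{uv}-\pi_h(\nu_u,\nu_v)|\le h$.
\end{lemma}

\begin{proof}
The expected number of pairs with $0<T_v-T_u<h$ is at most $hn^2$. At a cost of $h$, we may therefore replace $p_{uv}$ by the posterior expectation of $\phi_h(T_v-T_u)$.

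Fix $R$. By local convergence, $U_R(u)$ and $U_R(v)$ are disjoint for all but $o(n^2)$ pairs in expectation. Disjoint up-sets have no edges between them, so the uniform measure for their union is a product. By Lemma~\ref{lem-fkg}, we can couple $(T_u,T_v)$ with independent $X\sim\nu_u^R$ and $X'\sim\nu_v^R$ so that $T_u\ge X$ and $T_v\ge X'$.

The posterior expectation of $\phi_h(T_v-T_u)$ thus differs from $\pi_h(\nu_u^R,\nu_v^R)$ by at most
\[
\big(d(\nu_u,\nu_u^R)+d(\nu_v,\nu_v^R)\big)/h .
\]
So does $\pi_h(\nu_u,\nu_v)$. Now let $n\to\infty$ and then $R\to\infty$, using Theorem~\ref{th-local}.
\end{proof}

\paragraph{Upper bound.}
Fix the observed graph, and let $\prec$ be an optimal partial order on its vertex set $V$. The laws on $[0,1]$ form a compact space under $d$. By (a), we can couple a uniform vertex $v$ with a law $\lambda\sim\Lambda$ so that the mean $\epsilon_n$ of $d(\nu_v,\lambda)$ tends to $0$ in probability.

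In \eqref{eq-gamma}, take $Q=(V,\prec)$, and let $q_v(\lambda)$ be the conditional probability of $v$ given $\lambda$. By \eqref{eq-smooth} and the Lipschitz property,
\[
\Gamma(\kappa)\ge\frac2{n^2}\sum_{u\prec v}\psi(\pi_h(\nu_u,\nu_v))-O(h+\epsilon_n/h).
\]
Take expectations and apply Lemma~\ref{lem-pairs}. This gives $\limsup\Gamma_n(\kappa)\le\Gamma(\kappa)+O(h)$, and $h$ is arbitrary.

\paragraph{Lower bound.}
Choose $Q$ and $q$ within $\varepsilon$ of the supremum in \eqref{eq-gamma}. Continuous maps are dense in $L^1(\Lambda)$, so we may take $q$ continuous. Label each vertex $v$ independently by an element of $Q$ drawn from $q(\hat\nu_v)$, and order the vertices by their labels. Since $\hat\nu_v$ takes finitely many values, a fixed table of rational approximations to $q$ suffices, and the running time is $O(n)$.

By Lemma~\ref{lem-pairs}, \eqref{eq-hat} and the uniform continuity of $q$, the expected score differs from
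\[
2\,\E\iint\sum_{i\prec j}q_i(\lambda)\,q_j(\lambda')\,\psi(\pi_h(\lambda,\lambda'))\,\Lambda_n(d\lambda)\,\Lambda_n(d\lambda')
\]
by $O(h+\varepsilon)$ once $R$, $N$ and $n$ are large. The integrand is continuous. By (a) and \eqref{eq-smooth}, the limit of this expression is at least $\Gamma(\kappa)-O(h+\varepsilon)$. This proves (c) and (d). \qed

\section{Conclusion and Further Work}

For preferential attachment graphs, computational efficiency costs asymptotically nothing in either problem. A polynomial-time code matches Huffman's code up to $o(1)$ bits, and linear-time estimators approach the best possible recovery of the arrival order.

Several questions remain. The running time in Theorem~\ref{th-code} is a polynomial of high degree, and we do not know whether a deterministic algorithm without a seed can do as well. That theorem also leaves out the parameters that fail \eqref{eq-cond}, including $m\le2$, where our bound on twins does not apply. The proof of Theorem~\ref{th-local} gives no rate of convergence in $R$. Finally, under nonlinear attachment rules the possible histories are no longer equally likely, and both proofs would need new ingredients.

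\section*{Appendix: Frozen Weights}

Let $P'$ be the law of the model in which the $m$ choices of each vertex are independent and use the weights from the start of its step. For a labeled graph $g$ we have $P'(g)=\rho(g)P(g)$, where
\[
\rho(g)=\prod_{t,j}\frac{Z_{t,j}}{Z_{t,0}}\ \prod_w\rho_w(g),\qquad\rho_w(g)=\prod_{v\text{ child of }w}\frac{x^k}{x^{(k)}}\le1 .
\]
In the last product, $x$ is the weight of $w$ when $v$ arrives, and $k$ is the number of edges between them. The product over $t$ and $j$ depends only on $n$ and is at most $n^{b'}$ for a constant $b'$. Thus $P'\le n^{b'}P$.

\paragraph{Theorem~\ref{th-code}.}
Lemma~\ref{lem-weights} transfers to $P'$ because $A$ is arbitrary, and the proof of Lemma~\ref{lem-twins} then applies as written. We keep the first stage unchanged, with $p$, $K$ and $B$ defined from $P$. Since $1/P(S)\le n^{b'}/P'(S)$, increasing $b$ by $b'$ absorbs the change of measure in the length bounds and in the proof of (b).

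The second stage also needs an estimate of $P'(S)=\bar\rho(S)P(S)$, where $\bar\rho(S)$ is the average of $\rho$ over the linear extensions of $S$. By Fact~\ref{fact-count} and Hoeffding's inequality, seeded sampling estimates $\bar\rho(S)$ within $n^{-10}$, with failure probability at most $2^{-n^2}$.

We add to the definition of regularity the requirement that this estimate be at least $n^{-5}$. The structures excluded in this way have total $P'$-probability at most $2n^{-5}$, and they are sent as edge lists. For the regular ones, $P'(S)$ is known within a factor $1+O(n^{-2})$. The second stage and the proof of optimality now apply with $P'$ in place of $P$.

\paragraph{Theorem~\ref{th-history}.}
The local limit is the same \cite{GHHR}. The posterior law of $T$ now has density proportional to $\rho$ on the order polytope. The factor $\rho_w$ equals $1$ unless $w$ receives a multiple edge, and it depends only on the arrival order of the children of $w$.

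Suppose that no parent of a vertex of an up-set $U$ receives a multiple edge. Then, given the other times, $T_U$ is still uniform subject to the order constraints. The proof of Lemma~\ref{lem-fkg} shows that the posterior law of $T_U$ dominates $\mu_U$. For fixed $R$, this applies to $U_R(v)$ for all but $o(n)$ vertices $v$ in expectation, because the local limit has no multiple edges. It also applies to the union of any two such sets.

The vector $T$ is still a rearrangement of independent uniform variables. Hence \eqref{eq-cert} holds for the new posterior laws, up to an error with expectation $o(1)$. Its right side depends only on the DAG, and is controlled by Theorem~\ref{th-local}. These are the only properties of the posterior used in Section~\ref{sec-history}, so the theorem holds with the same limits.

\end{document}
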